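\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{define}{Definition}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ob}[1]{\langle #1\rangle}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\par}

\begin{document}
\title{Shannon capacity with a public seed\\ against polynomial-time channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seeded code has an efficient, deterministic and stateless encoder and decoder that share only a public seed. The channel reads the seed, runs for an arbitrary polynomial time, and chooses both the message and a fraction $p$ of the bits to be flipped. The binary seeded codes known from standard assumptions have the rate of the best efficiently list-decodable codes, which is strictly below the Shannon capacity $1-h(p)$. We prove that $1-h(p)$ is achievable with unique decoding for every $p<1/4$. We assume indistinguishability obfuscation and subexponential hardness of the decisional Diffie--Hellman and learning parity with noise problems, and we use no idealized model. More generally, for every list size $L$, the capacity of seeded codes is $1-h(p)$ below Blinovsky's threshold and zero above it.
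\end{abstract}

\begin{IEEEkeywords}
computationally bounded channel; seeded code; list decoding; indistinguishability obfuscation; capacity
\end{IEEEkeywords}

\section{Introduction}\label{S1}
When each bit is flipped independently with probability $p$, efficient codes approach the rate $1-h(p)$, where $h$ is the binary entropy. When an adversary chooses the flipped positions, no uniquely decodable code approaches this rate \cite{MRRW}. As a model between these two, Lipton \cite{Lip} proposed an adversarial channel restricted to polynomial time. He attained the rate $1-h(p)$ by permuting and masking the codeword with a one-time secret key. The paper \cite{MPSW} combined list decoding with signatures, so that only the sender keeps a secret. The papers \cite{GS16,SS22} attained $1-h(p)$ without any key. In their setting, the size of the channel is bounded in advance, and the decoder is more powerful than the channel.

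Seeded codes need neither a secret nor such a bound. The encoder and the decoder share a seed, which the channel also knows. The paper \cite{GHY} constructed such codes from a hash function modeled as a random oracle. Silbak and Wichs \cite{SW25} gave a binary construction from the learning with errors assumption when the message is chosen before the seed. Then, Lu, Silbak, and Wichs \cite{LSW25} allowed the message to depend on the seed, under any of several standard assumptions. The last two constructions uniquely correct any fraction $p<1/4$ of errors.

However, these constructions start from a code that is efficiently list decodable from worst-case errors, and they inherit its rate. For binary codes, the best published rate with polynomial-time list decoding is given by the Blokh--Zyablov bound \cite{GR09}, which is strictly below $1-h(p)$. At the rate $1-h(p)$, the recent decoder of \cite{Silas} takes time $2^{O(n/\sqrt{\log n})}$. The paper \cite{LSW26} posed the problem of reaching $1-h(p)$ with a seeded code. It reached this rate with secret keys by using pseudorandom codes \cite{CG}. For a public seed, as far as we know, only a heuristic solution is available, in which a secret-key code is published under an ideal obfuscation.

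In this paper, we solve this problem without an idealized model. Our code meets the following requirements simultaneously.
\begin{description}
\item[(a)] The encoder and the decoder are deterministic polynomial-time algorithms. They keep no secret and no state.
\item[(b)] The channel may use any polynomial time, and it chooses the message and the error after reading the seed.
\item[(c)] The rate approaches $1-h(p)$. Decoding is unique for $p<1/4$. For $p<1/2$, the list size depends only on $p$.
\end{description}
We assume indistinguishability obfuscation (iO) \cite{BGI,JLS} and subexponential hardness of the decisional Diffie--Hellman (DDH) and learning parity with noise (LPN) problems. The seed is an obfuscated circuit. It has to be sampled honestly once, and the coins used for it are then discarded.

The difficulty is that iO relates only circuits computing the same function. A decoder with a hidden interleaver fails on some error patterns, and we do not know an efficient decoder without such failures to which it could be compared. We therefore divide the codeword into a large constant number of rows with independent secrets, and we let the decoder reject a candidate whenever its error pattern raises one of several statistical alarms. When no alarm is raised, any one row can be ignored without changing the output. This allows us to erase the secrets of that row from the circuit step by step, until its alarms are identically zero. Hence, an efficient channel raises no alarm in any row. The same transformation makes each row pseudorandom, which prevents the channel from finding a word with a long list.

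Several ingredients come from earlier work. Sending a short control string at hidden positions is due to Guruswami and Smith \cite{GS16}. We conceal this string by a variant of the pseudorandom code of Christ and Gunn \cite{CG}, who also used such a string to mask a long payload. The use of pseudorandom codes for the present channel model is due to \cite{LSW26}. Our removal of alarms extends the argument of Ishai, Jain, Lou, Sahai, and Zhandry \cite{IJLSZ} for wiretap coding, which hides a secret as an offset from a list-decodable codeword. We also use punctured programs \cite{SaW,CLTV} and somewhere statistically binding hash functions \cite{HW,OPWW}.

The rest of the paper has the following order. Section \ref{S2} defines seeded codes, and Section \ref{S3} lists the assumptions. Section \ref{S4} states the capacity formula. Its converse part is proved in Section \ref{S5}, and its direct part in Section \ref{S6}. The appendices prove three standard lemmas.

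\section{Problem setting}\label{S2}
\subsection{Seeded codes}
Logarithms have base $2$. We write $[a]:=\{1,\ldots,a\}$ and $(a)_+:=\max(a,0)$, and $|e|$ is the Hamming weight of a word $e$. The symbol $\bE_x$ denotes the average over a uniformly distributed index $x$. A function of $n$ is negligible when it is $n^{-\omega(1)}$.

We fix $p\in(0,1/2)$ and a positive integer $L$. A seeded code with message length $k=k(n)$ and list size $L$ consists of three polynomial-time algorithms. The randomized algorithm $\Gen(1^n)$ outputs a seed $\Pi$. The deterministic encoder $\Enc_\Pi$ maps $\bF_2^k$ to $\bF_2^n$. The deterministic decoder $\Dec_\Pi$ maps each word of $\bF_2^n$ to a set of at most $L$ messages.

A channel is a family of randomized circuits of polynomial size. It receives $\Pi$ and outputs a message $m$ and an error $e\in\bF_2^n$. The code is called $(p,L)$-reliable when
\begin{align}
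\Pr\big[\,|e|\le pn \hbox{ and } m\notin \Dec_\Pi(\Enc_\Pi(m)+e)\,\big]
\label{err}
\end{align}
is negligible for every channel. The case $L=1$ is unique decoding with adaptively chosen messages, as in \cite{SW25,LSW25}. Since the channel can run the encoder and the decoder by itself, one seed serves for any polynomial number of adaptively chosen transmissions.

The rate of the code is $\liminf_{n\to\infty} k(n)/n$. The capacity $C_L(p)$ is the supremum of the rates of $(p,L)$-reliable seeded codes. Notice that efficient decoding is a part of this definition.

\subsection{Relation to worst-case list decoding}
Let $S$ be the number of ones among $L+1$ independent uniform bits. We define
\begin{align}
\tau_L:=\frac{\bE \min(S,L+1-S)}{L+1}
=\frac12-\frac{1}{2^{2j+1}}\binom{2j}{j},\qquad j=\lceil L/2\rceil .
\label{tau}
\end{align}
For example, $\tau_1=\tau_2=1/4$ and $\tau_3=5/16$. In general, $1/2-\tau_L=\Theta(L^{-1/2})$. Blinovsky \cite{Bli} proved the following fact; see also \cite[Section 1]{ABP}, whose index is our $L+1$.
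\begin{description}
\item[(BL)] For $p>\tau_L$, there is a constant $K_0$, independent of $n$, such that among any $K_0$ distinct words of $\bF_2^n$ some $L+1$ lie in one Hamming ball of radius $pn$.
\end{description}

\section{Cryptographic assumptions}\label{S3}
All distinguishers are nonuniform circuits. We fix constants $\alpha,\beta\in(0,1)$ with
\begin{align}
\alpha\beta>1/2, \label{ab}
\end{align}
for example $\alpha=\beta=3/4$. Each bound below is required for all sufficiently large values of its parameter.
\begin{description}
\item[(A1)] Obfuscation. There is a randomized polynomial-time algorithm $i\mathcal{O}$ such that $i\mathcal{O}(1^n,C)$ is a circuit computing the same function as $C$. When $C$ and $C'$ have the same polynomial size and compute the same function, a polynomial-size circuit distinguishes $i\mathcal{O}(1^n,C)$ from $i\mathcal{O}(1^n,C')$ with advantage at most $2^{-\log^2 n}$.
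\item[(A2)] DDH. On input $1^\kappa$, an efficient algorithm outputs a group of prime order $q=2^{\Omega(\kappa)}$ and a generator $\sg$. The elements have unique $\kappa$-bit representations, and the group operation is efficient. For uniform $a,b,c\in\mathbb{Z}_q$, a circuit of size $2^{\kappa^\alpha}$ distinguishes $(\sg,\sg^a,\sg^b,\sg^{ab})$ from $(\sg,\sg^a,\sg^b,\sg^{c})$ with advantage at most $2^{-\kappa^\alpha}$.
\item[(A3)] LPN. Fix any constant noise rate in $(0,1/2)$. Let $w\le 2^{g^\beta}$, let $G\in\bF_2^{w\times g}$ and $a\in\bF_2^g$ be uniform, and let $\eta\in\bF_2^w$ have independent Bernoulli entries with this rate. Given $G$, a circuit of size $2^{g^\beta}$ distinguishes $Ga+\eta$ from a uniform word with advantage at most $2^{-g^\beta}$.
\end{description}
Assumption (A1) is implied by subexponentially secure iO. Assumption (A2) is intended for elliptic-curve groups. Assumption (A3) is of the type used in \cite{CG}, with a larger exponent; the algorithm of \cite{BKW} takes time $2^{O(g/\log g)}$.

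We also need a puncturable pseudorandom function $F_K$ with polynomially bounded input and output lengths. That is, for each input $s$, one can derive from $K$ a punctured key that evaluates $F_K$ at all inputs other than $s$. Given this key, a polynomial-size circuit distinguishes $F_K(s)$ from a uniform string with advantage at most $2^{-\log^2 n}$. This is not a further assumption. Indeed, (A2) with $\kappa=n$ gives a subexponentially hard one-way function, from which $F$ is obtained by \cite{HILL,GGM}; see \cite{SaW}.

\section{Main results}\label{S4}
The upper bound needs no assumption.

\begin{thm}\label{Conv}
For every $p\in(0,1/2)$ and every $L$, we have $C_L(p)\le 1-h(p)$. When $p>\tau_L$, we have $C_L(p)=0$.
\hfill$\square$
\end{thm}

The following theorem is our main contribution.

\begin{thm}\label{Dir}
Assume (A1), (A2), and (A3) with \eqref{ab}. For every $L$, every $p\in(0,\tau_L)$, and every $\epsilon>0$, there is a $(p,L)$-reliable seeded code of rate at least $1-h(p)-\epsilon$.
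\hfill$\square$
\end{thm}

The polynomials bounding the seed length and the running times depend on $p$, $L$, and $\epsilon$, but not on the channel. The two theorems and \eqref{tau} yield the following corollaries.

\begin{corollary}
Under the assumptions of Theorem \ref{Dir}, the capacity with unique decoding is
\begin{align}
C_1(p)=\begin{cases}1-h(p)&\hbox{ when } p<1/4,\\ 0&\hbox{ when } p>1/4.\end{cases}
\end{align}
\hfill$\square$
\end{corollary}

\begin{corollary}
Under the same assumptions, $C_L(p)=1-h(p)$ for $p<\tau_L$, and $C_L(p)=0$ for $p>\tau_L$. In particular, for every $p<1/2$, the list size $O((1-2p)^{-2})$ suffices at all rates below $1-h(p)$.
\hfill$\square$
\end{corollary}

\section{Proof of converse theorem}\label{S5}
Each claim of Theorem \ref{Conv} is shown by exhibiting an efficient channel.

\noindent{\bf Step 1}: Evaluation of the rate.

\noindent The channel chooses a uniform message and a uniform error of weight $\lfloor pn\rfloor$. For a fixed seed, a correctly decoded pair $(m,e)$ is determined by the received word and an element of its list. Thus, the probability of correct decoding is at most
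\begin{align}
\frac{L2^n}{2^k\binom{n}{\lfloor pn\rfloor}} .
\end{align}
Reliability therefore implies $k\le n(1-h(p))+O(\log n)$.

\noindent{\bf Step 2}: The case $p>\tau_L$.

\noindent Assume that $2^k\ge LK_0$. The channel encodes $LK_0$ distinct messages. Either $L+1$ of them have the same codeword, or there are at least $K_0$ distinct codewords. By (BL), in both cases there are $L+1$ messages whose codewords are within distance $pn$ of one word $y$.

Such a word can be found in polynomial time. For each choice of $L+1$ messages, we divide the coordinates into at most $2^{L+1}$ classes according to the values of their codewords. The distances to $y$ depend only on the number of ones of $y$ in each class, and we try all these numbers. One of the $L+1$ messages, say $m$, is not in $\Dec_\Pi(y)$. The channel outputs $m$ and $e=y+\Enc_\Pi(m)$, and \eqref{err} equals $1$. Hence, a reliable code has $2^k<LK_0$ for all large $n$.
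\done

\section{Proof of direct theorem}\label{S6}
The proof of Theorem \ref{Dir} rests on two properties of our code. Lemma \ref{Ldec} says that the decoder works in the absence of alarms even when one row is ignored. Lemma \ref{Lrow} says that the seed is indistinguishable from one in which a given row is pseudorandom and has no alarms. Lemmas \ref{Lalarm} and \ref{Lpool} are the tools for removing the alarms.

\subsection{Preparation}\label{S6A}
We fix a constant $c$ with $1/\alpha<c<2\beta$, and put
\begin{align}
\kappa:=\lceil \log^c n\rceil,\qquad \ell:=2\kappa .
\end{align}
Then, $2^{\kappa^\alpha}$ is superpolynomial in $n$, and
\begin{align}
\ell=\omega(\log n),\qquad \ell=o(\log^{2\beta}n),\qquad \ell=o(\log^2 n).\label{ell}
\end{align}
Strings of $\ell$ bits are called tags. The function $F_K$ is applied to tags.

We write $X\approx X'$ when every polynomial-size distinguisher has negligible advantage. We write $\ob{C}$ for the obfuscation of a circuit $C$ after padding to a fixed polynomial size, chosen to exceed the size of every circuit in this proof. For a circuit $\Gamma$ with oracle gates, $\Gamma^O$ is the circuit in which these gates are replaced by $O$.

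We use nonuniformity in two ways. First, data independent of a cryptographic challenge can be fixed in a reduction, even if they are not efficiently samplable. Second, by taking the worst case for each $n$, our negligible bounds are uniform over all indices and all circuits of a given polynomial size. Thus, polynomially many steps can be chained.

The next three lemmas are standard, and are proved in Appendices \ref{Ap1}--\ref{Ap3}. The first provides a code for errors that are evenly spread over the columns of an array.

\begin{lem}\label{Lbase}
For $p<1/2$ and $0<\epsilon<1-h(p)$, there is $\xi>0$ with the following property. For every constant $B$ and all large $N$, there is an efficiently computable injection $E:\bF_2^k\to\bF_2^{B\times N}$ with $k\ge(1-h(p)-\epsilon)BN$. Given $Y\in\bF_2^{B\times N}$, a deterministic polynomial-time algorithm outputs a list containing every $m$ such that
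\begin{align}
\bE_{x\in[N]}(\Delta(x)-p)_+\le\xi, \label{even}
\end{align}
where $\Delta(x)$ is the fraction of ones in column $x$ of $Y+E(m)$.
\hfill$\square$
\end{lem}

The second is a somewhere statistically binding hash function \cite{HW,OPWW}.

\begin{lem}\label{Lhash}
For an index set $\mathcal{I}$ of polynomial size, there is an efficiently samplable hash function $H:\bF_2^{\mathcal{I}}\to\bF_2^\ell$ with the following properties. (i) For each $\iota\in\mathcal{I}$, there is a random pair $(H_\iota,\Ext)$ of polynomial-size circuits such that $H_\iota\approx H$ and $\Ext(H_\iota(X))=X_\iota$ for all $X$. (ii) A polynomial-size circuit given $H$ finds a collision of $H$ only with negligible probability.
\hfill$\square$
\end{lem}

The third is the usual hybrid argument over all tags \cite{SaW,CLTV}. A sampler $S(s;\rho)$ is a circuit whose inputs are a tag $s$ and coins $\rho$.

\begin{lem}\label{Lswitch}
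Let an oracle circuit $\Gamma$ and two samplers $S,S'$ be jointly distributed and have polynomial size. Assume that, for every tag $s$ and uniform $\rho$, a polynomial-size circuit given $(\Gamma,S,S')$ distinguishes $S(s;\rho)$ from $S'(s;\rho)$ with advantage at most $2^{-2\ell}$ for large $n$. Then, for an independent key $K$,
\begin{align}
\ob{\Gamma^{S(\cdot;F_K(\cdot))}}\approx\ob{\Gamma^{S'(\cdot;F_K(\cdot))}}.
\end{align}
\hfill$\square$
\end{lem}

The following lemma, proved in Section \ref{S6F}, removes an alarm that is raised only when a secret sample deviates from its mean.

\begin{lem}\label{Lalarm}
There is an absolute constant $C_0\ge1$ with the following property. Let $Q=2^a$, $J$, and $1/\vartheta\ge1$ be polynomially bounded, with $J\ge(\kappa Q/\vartheta)^{C_0}$. Let $\Gamma$, $A$, and $\varphi_1,\ldots,\varphi_J$ be fixed circuits of polynomial size, where $A$ is Boolean and the $\varphi_j$ take rational values in $[-1,1]$. Assume that, for all $u\in(\bF_2^a)^J$ and all inputs $\omega$,
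\begin{align}
A(u,\omega)=1\ \Longrightarrow\
\bE_{j\in[J]}\big[\varphi_j(\omega,u_j)-\bE_{v\in\bF_2^a}\varphi_j(\omega,v)\big]\ge\vartheta .
\label{dev}
\end{align}
Then, for uniform $u$, we have $\ob{\Gamma^{A(u,\cdot)}}\approx\ob{\Gamma^{0}}$, where $0$ is the constant zero function.
\hfill$\square$
\end{lem}

\subsection{Code construction}\label{S6B}
\noindent{\bf Parameters.} We fix $p<\tau_L$ and $\epsilon<1-h(p)$, and take $\xi$ from Lemma \ref{Lbase}. Let $\gamma$ be a power of $1/2$ and let $B$ be an integer such that
\begin{align}
4\gamma\le\tau_L-p,\qquad B\ge\max(1/\gamma,\,16/\xi^2).\label{const}
\end{align}
Let $d$ be the least power of two that is at least $\ell^2$. We put
\begin{align}
w:=\lfloor n^{1/(10C_0)}\rfloor,\quad r:=\Big\lfloor\frac{n}{Bdw}\Big\rfloor,\quad
M:=rw,\quad N:=M(d-\ell),\quad \theta:=\frac{1}{8w}.
\end{align}
Let $t$ be the largest even integer with $(2\gamma)^t\ge1/w$, let $g:=\lfloor (t\log w)/8\rfloor$, and let $Q$ be the least power of two that is at least $256w^3$. For large $n$,
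\begin{align}
t=\Theta(\log n),\quad g=\Theta(\log^2n),\quad
r\ge(\kappa Q/\theta)^{C_0},\quad M\ge(\kappa dB)^{C_0},\quad r\theta^4\ge n^{1/4}.
\label{par}
\end{align}
The code has length $n':=BMd=(1-o(1))n$, and we prove its reliability for errors of weight at most $pn'$. The remaining $n-n'$ coordinates are treated at the end of Section \ref{S6C}.

\medskip
\noindent{\bf Layout.} A word has $B$ rows. The positions of a row are the pairs $(b,z)\in[M]\times\bF_2^{\log d}$. We call $b$ the bundle and $z$ the slot. We fix $\ell$ distinct control slots $z_1,\ldots,z_\ell$. The $N$ positions with other slots are the payload positions.

The bundles are divided into $r$ groups of size $w$. For $\lambda\in[\ell]$ and $j\in[r]$, the cell $(\lambda,j)$ consists of the $w$ positions $(b,z_\lambda)$ with $b$ in group $j$. The restriction of a row $V$ to this cell is $V_{\lambda j}\in\bF_2^w$. For $u\in(\bF_2^{\log d})^M$, we define the involution
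\begin{align}
(T_uV)(b,z):=V(b,z+u_b).
\end{align}
A check is a tuple $\sigma\in[w]^t$. For $f\in\bF_2^w$, we put $\sigma(f):=f_{\sigma_1}+\cdots+f_{\sigma_t}$. For a matrix $G$ with $w$ rows, $\sigma(G)$ is the corresponding sum of rows.

\medskip
\noindent{\bf Keys.} We take $E$ from Lemma \ref{Lbase}, and sample $H$ from Lemma \ref{Lhash} with $\mathcal{I}=[B]\times[N]$. For each row $i\in[B]$, we sample the following objects independently.
\begin{itemize}
\item A uniform bijection $\nu_i(x)=(b_i(x),z_i(x))$ from $[N]$ to the payload positions.
\item A uniform shift $u_i\in(\bF_2^{\log d})^M$ and a key $K_i$ of $F$.
\item For each cell $(\lambda,j)$, a uniform matrix $Z_{i\lambda j}\in\bF_2^{w\times\lambda}$ and a planted pair $(G_{i\lambda j},\sigma_{i\lambda j})$.
\end{itemize}
Here, a planted pair $(G,\sigma)$ consists of a uniform check $\sigma$ and a matrix $G\in\bF_2^{w\times g}$ that is uniform subject to $\sigma(G)=0$.

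The sampler $S_i(s;\rho)$ outputs a row as follows. The payload positions are uniform. Independently for each cell $(\lambda,j)$, the content is
\begin{align}
G_{i\lambda j}\,a+\eta+Z_{i\lambda j}\,s_{\le\lambda},\label{cell}
\end{align}
where $s_{\le\lambda}$ is the prefix of $s$ of length $\lambda$ and $a\in\bF_2^g$ is uniform. The noise $\eta$ has independent Bernoulli($\gamma/2$) entries, except that it is replaced by $0$ when its weight exceeds $\gamma w$. The mask of row $i$ is
\begin{align}
O_i(s):=S_i(s;F_{K_i}(s)).
\end{align}

\begin{define}[Encoder]
Given $m$, we compute $X:=E(m)$ and the tag $s:=H(X)$. Let $\hat X_i$ be the row with the bit $X_{i,x}$ at the position $\nu_i(x)$ for each $x$, and with zeros at the control slots. Row $i$ of $\Enc(m)$ is $T_{u_i}(O_i(s)+\hat X_i)$.
\hfill$\square$
\end{define}

For a row $V$ and a string $v\in\bF_2^\lambda$, we define the score
\begin{align}
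\score_{i\lambda}(V,v):=\bE_{j\in[r]}(-1)^{\sigma_{i\lambda j}(V_{\lambda j}+Z_{i\lambda j}v)}.
\end{align}
For an error $e$ with rows $e_i$, let $p_i$ be the fraction of ones in $e_i$, and let $p_i(b)$ be the fraction of ones in its bundle $b$. These numbers do not depend on the shifts. We put $e_i':=T_{u_i}e_i$ and, regarding bits as real numbers,
\begin{align}
D_i(x):=e_i'(\nu_i(x))-p_i(b_i(x)),\qquad
\hat p_{i\lambda}:=\bE_{b\in[M]}\,e_i'(b,z_\lambda).
\end{align}

\begin{define}[Alarms]
Let $s=H(E(m))$. The pair $(m,e)$ raises the following alarms under the respective conditions.
\begin{description}
\item[(T1)] For two distinct rows $i,i'$: $\bE_xD_i(x)D_{i'}(x)>1/B$.
\item[(T2)] For a row $i$ and $\lambda\in[\ell]$: $\hat p_{i\lambda}>p_i+\gamma$.
\item[(T3)] For a row $i$ and $\lambda\in[\ell]$: $\hat p_{i\lambda}\le 1/2-2\gamma$ and $\score_{i\lambda}(O_i(s)+e_i',s_{\le\lambda})<\theta$.
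\end{description}
An alarm (T1) belongs to both of its rows.
\hfill$\square$
\end{define}

\begin{define}[Decoder from a set $I$ of rows]\label{Ddec}
Given a word $y$ with rows $y_i$, the set $\Lambda_I(y)$ is computed as follows.
\begin{description}
\item[(1)] For each $i\in I$, we put $V_i:=T_{u_i}y_i$. The set $\mathcal{S}_{i0}$ consists of the empty string. For $\lambda=1,\ldots,\ell$, the set $\mathcal{S}_{i\lambda}$ consists of the one-bit extensions $v$ of elements of $\mathcal{S}_{i,\lambda-1}$ with $\score_{i\lambda}(V_i,v)\ge\theta$. If it has more than $2/\theta^2$ elements, it is replaced by the empty set.
\item[(2)] For each $s\in\bigcup_{i\in I}\mathcal{S}_{i\ell}$, we put $Y_{i,x}:=(V_i+O_i(s))(\nu_i(x))$ for $i\in I$ and $Y_{i,x}:=0$ for $i\notin I$. We apply the algorithm of Lemma \ref{Lbase} to $Y$.
\item[(3)] A message $m$ found in (2) is put in $\Lambda_I(y)$ when $e:=y+\Enc(m)$ satisfies $|e|\le pn'$ and $(m,e)$ raises no alarm in any of the $B$ rows.
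\end{description}
\hfill$\square$
\end{define}

\noindent{\bf Seed.} The circuit $P$ contains all the keys and has three modes. The first maps $m$ to $\Enc(m)$. The second maps $y$ to the lexicographically first $L+1$ elements of $\Lambda_{[B]}(y)$, or to all of them if there are fewer. The third maps $(m,e)$ to the values of all the alarms. The seed is $\Pi:=\ob{P}$. The encoder $\Enc_\Pi$ runs the first mode. The decoder $\Dec_\Pi$ runs the second mode and keeps the first $L$ messages. The third mode serves only the analysis. All three algorithms run in polynomial time.

The two properties of this code are proved in Sections \ref{S6D} and \ref{S6E}.

\begin{lem}\label{Ldec}
Except with negligible probability over the keys, every $y$ and every $I\subset[B]$ with $|I|\ge B-1$ satisfy
\begin{align}
\Lambda_I(y)=\{m\mid e=y+\Enc(m)\hbox{ has } |e|\le pn', \hbox{ and }(m,e)\hbox{ raises no alarm}\}.
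\label{canon}
\end{align}
\hfill$\square$
\end{lem}

Let $U(s;\rho)$ be the sampler that outputs the first $Md$ bits of $\rho$ as a row, and put $U_i(s):=U(s;F_{K_i}(s))$. The circuit $P_i$ is obtained from $P$ by three changes. Row $i$ of $\Enc(m)$ becomes $U_i(H(E(m)))$, all the alarms of row $i$ become zero, and the decoder uses $I=[B]\setminus\{i\}$. Here and below, a change of the encoder or of an alarm applies wherever it is called, including (3) of Definition \ref{Ddec}.

\begin{lem}\label{Lrow}
For every $i\in[B]$, we have $\ob{P}\approx\ob{P_i}$.
\hfill$\square$
\end{lem}

\subsection{Proof of Theorem \ref{Dir}}\label{S6C}
We fix a channel, and denote its output on the seed $\Pi$ by $(m,e)$. We put $y:=\Enc_\Pi(m)+e$.

\noindent{\bf Step 1}: The channel raises no alarm.

\noindent Consider the distinguisher that runs the channel on a given seed and evaluates the alarms of row $i$ by the third mode of that seed. On $\ob{P_i}$, it never sees an alarm. By Lemma \ref{Lrow}, on $\ob{P}$, it sees one only with negligible probability. Summing over $i$, we find that $(m,e)$ raises an alarm only with negligible probability.

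\noindent{\bf Step 2}: The channel finds no long list.

\noindent For rows $V^0,\ldots,V^L$, we define
\begin{align}
\rad(V^0,\ldots,V^L):=\min_{V}\frac{1}{(L+1)Md}\sum_{j=0}^L|V^j+V| .
\end{align}
This is the average, over the positions, of the fraction of the $L+1$ bits that are in the minority. In particular, it is efficiently computable.

Suppose that the second mode returns $L+1$ messages on $y$. All their codewords are within distance $pn'$ of $y$. Hence, for some $i$, their $i$-th rows have $\rad\le p$. It suffices to show, for each fixed $i$, that a polynomial-size circuit given the seed finds $L+1$ distinct messages with this property only with negligible probability. This property can be tested by the first mode of the seed. Thus, Lemma \ref{Lrow} allows us to replace the seed by $\ob{P_i}$.

The circuit $P_i$ can be sampled efficiently from $H$, and $E$ is injective. By Lemma \ref{Lhash}, the $L+1$ messages have distinct tags except with negligible probability. It remains to show that, except with negligible probability over $K_i$, all tuples of distinct tags satisfy
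\begin{align}
\rad(U_i(s^0),\ldots,U_i(s^L))>p.\label{far}
\end{align}
For independent uniform rows, $\rad$ is the average of $Md$ independent variables in $[0,1]$ with mean $\tau_L\ge p+\gamma$. For a fixed tuple of tags, we can replace the $L+1$ values of $F_{K_i}$ by uniform strings one at a time. Therefore, Hoeffding's inequality and the union bound show that \eqref{far} fails for some tuple with probability at most
\begin{align}
2^{(L+1)\ell}\Big(e^{-2\gamma^2Md}+(L+1)2^{-\log^2n}\Big).
\end{align}
This value is negligible by \eqref{ell}.

\noindent{\bf Step 3}: Reliability and rate.

\noindent We exclude the negligible events of Lemma \ref{Ldec} and Steps 1 and 2. When $|e|\le pn'$, Step 1 and \eqref{canon} give $m\in\Lambda_{[B]}(y)$, and Step 2 gives $|\Lambda_{[B]}(y)|\le L$. Thus, $m\in\Dec_\Pi(y)$.

Since $BN=n'(1-\ell/d)=(1-o(1))n$, we have $k/n\ge1-h(p)-\epsilon-o(1)$. Finally, we apply this construction with $\epsilon/2$ in place of $\epsilon$ and with a number $p'\in(p,\tau_L)$ in place of $p$, where $h(p')\le h(p)+\epsilon/2$. The encoder appends $n-n'$ zeros, which the decoder ignores. Since $pn\le p'n'$ for large $n$, this code is $(p,L)$-reliable and has the required rate.
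\done

\subsection{Proof of Lemma \ref{Ldec}}\label{S6D}
We first isolate two properties of the keys. Then, we show that they guarantee the recovery of the tag and of the message for every received word.

\noindent{\bf Step 1}: Two properties of the keys.

\noindent The first property is that, for all $i\ne i'$ and all $\psi,\psi':[M]\to[0,1]$,
\begin{align}
\bE_x\,\psi(b_i(x))\psi'(b_{i'}(x))\le(\bE_b\psi(b))(\bE_b\psi'(b))+1/B .\label{G1}
\end{align}
By bilinearity, it suffices to treat functions with values in $\{0,1\}$. For two such functions, $N$ times the left side is hypergeometric with mean $N(\bE_b\psi(b))(\bE_b\psi'(b))$. By Hoeffding's inequality for sampling without replacement, \eqref{G1} fails for some choice with probability at most $B^24^Me^{-2N/B^2}$. This is negligible because $N/M\to\infty$.

The second property is that, for all $i,\lambda$ and all nonzero $v\in\bF_2^\lambda$,
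\begin{align}
\bE_j(-1)^{\sigma_{i\lambda j}(Z_{i\lambda j}v)}\le\theta^2/2.\label{G2}
\end{align}
We call a check trivial when every index occurs in it an even number of times. Pairing equal entries shows that there are at most $(tw)^{t/2}$ trivial checks. Since $(t/w)^{t/2}$ is negligible, we may assume that none of the sampled checks is trivial. Then, over the choice of the matrices $Z_{i\lambda j}$, the $r$ signs in \eqref{G2} are independent and uniform. Hence, \eqref{G2} fails for some choice with probability at most $B\ell2^\ell e^{-r\theta^4/8}$, which is negligible by \eqref{par}.

In the following, we assume \eqref{G1} and \eqref{G2}. The inclusion $\subset$ in \eqref{canon} holds by definition. For the other inclusion, let $y=\Enc(m)+e$, where $|e|\le pn'$ and no alarm is raised, and let $s$ be the tag of $m$.

\noindent{\bf Step 2}: Recovery of the tag.

\noindent First, no set $\mathcal{S}_{i\lambda}$ is discarded for its size. To see this, suppose that $K'\ge1$ strings $v\in\bF_2^\lambda$ have score at least $\theta$. Under the inner product given by $\bE_j$, the vectors $((-1)^{\sigma_{i\lambda j}(Z_{i\lambda j}v)})_j$ have norm $1$, and their pairwise inner products are at most $\theta^2/2$ by \eqref{G2}. Each of them has inner product at least $\theta$ with one fixed unit vector. The Cauchy--Schwarz inequality applied to their sum gives
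\begin{align}
(K'\theta)^2\le K'+(K')^2\theta^2/2,
\end{align}
that is, $K'\le2/\theta^2$.

Since $\bE_ip_i\le p$, the second smallest of the numbers $p_i$ is at most $Bp/(B-1)\le p+\gamma$. Hence, some $i\in I$ has $p_i\le p+\gamma$. The absence of (T2) gives $\hat p_{i\lambda}\le p+2\gamma\le1/2-2\gamma$ for every $\lambda$. We have $V_i=O_i(s)+\hat X_i+e_i'$, and $\hat X_i$ vanishes on the cells. Thus, the absence of (T3) gives $\score_{i\lambda}(V_i,s_{\le\lambda})\ge\theta$ for every $\lambda$. By induction on $\lambda$, we obtain $s\in\mathcal{S}_{i\ell}$.

\noindent{\bf Step 3}: Recovery of the message.

\noindent Let $Y$ be the array formed with this tag, and put $D_i'(x):=p_i(b_i(x))-p_i$. At most one row is missing from $I$. Thus, with $i$ uniform on $[B]$, the fraction of errors in column $x$ satisfies
\begin{align}
\Delta(x)\le\bE_i\,e_i'(\nu_i(x))+\frac1B\le p+\bE_iD_i(x)+\bE_iD_i'(x)+\frac1B .
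\end{align}
For $i\ne i'$, we have $\bE_xD_i(x)D_{i'}(x)\le1/B$ by the absence of (T1). Each bundle contains the same number of payload positions, so that $\bE_xp_i(b_i(x))=p_i$. Hence, \eqref{G1} gives $\bE_xD'_i(x)D'_{i'}(x)\le1/B$. Since $|D_i|,|D_i'|\le1$, expanding the squares yields
\begin{align}
\bE_x(\bE_iD_i(x))^2\le 2/B,\qquad \bE_x(\bE_iD_i'(x))^2\le 2/B .\label{var}
\end{align}
Therefore,
\begin{align}
\bE_x(\Delta(x)-p)_+\stackrel{(a)}{\le}2\sqrt{2/B}+1/B\le4/\sqrt B\stackrel{(b)}{\le}\xi,
\end{align}
where $(a)$ uses \eqref{var} with the Cauchy--Schwarz inequality, and $(b)$ uses \eqref{const}. By Lemma \ref{Lbase}, the decoder finds $m$, and then it keeps $m$.
\done

\subsection{Proof of Lemma \ref{Lrow}}\label{S6E}
Lemma \ref{Lalarm} concerns uniform symbols of an alphabet of polynomial size, whereas a planted check is correlated with its matrix and has superpolynomially many possible values. The next lemma, proved in Section \ref{S6G}, bridges this difference. The list of checks in it is used only in the analysis and need not be efficiently samplable.

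\begin{lem}\label{Lpool}
There is a joint distribution of a uniform matrix $G\in\bF_2^{w\times g}$ and a list of checks $(\sigma^v)_{v\in\bF_2^{\log Q}}$, all satisfying $\sigma^v(G)=0$, with the following properties. (i) For an independent uniform $v$, the pair $(G,\sigma^v)$ has negligible statistical distance from a planted pair. (ii) Except with negligible probability, every $f\in\bF_2^w$ satisfies
\begin{align}
\bE_v(-1)^{\sigma^v(f)}\ge\frac12\Big(1-\frac{2|f|}{w}\Big)^t-\theta .\label{pool}
\end{align}
\hfill$\square$
\end{lem}

We fix $i$ and transform $P$ into $P_i$ in five steps. Each step preserves the obfuscated circuit up to $\approx$. The order matters, because each step requires that a certain secret no longer occurs elsewhere in the circuit.

\noindent{\bf Step 1}: Removal of row $i$ from the search.

\noindent We replace $I=[B]$ by $I=[B]\setminus\{i\}$. By Lemma \ref{Ldec}, the function of the circuit is unchanged except with negligible probability, and (A1) applies. From now on, the keys of row $i$ occur only in the encoder and in the alarms.

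\noindent{\bf Step 2}: Removal of the alarms (T3) of row $i$.

\noindent We treat $\lambda=1,\ldots,\ell$ in turn, and write $G_j,\sigma_j,Z_j$ for $G_{i\lambda j},\sigma_{i\lambda j},Z_{i\lambda j}$. The checks $\sigma_j$ now occur only in the alarm (T3) for $(i,\lambda)$. At a negligible statistical cost, we sample $(G_j,(\sigma_j^v)_v)$ from Lemma \ref{Lpool} independently for each $j$, and put $\sigma_j:=\sigma_j^{v_j}$ with independent uniform indices $v_1,\ldots,v_r$. We fix everything except these indices. Outside a negligible event, all the $r$ lists satisfy \eqref{pool}.

For an input $\omega=(m,e)$ with tag $s$, we put
\begin{align}
W_j:=(O_i(s)+e_i')_{\lambda j}+Z_js_{\le\lambda},\qquad
\varphi_j(\omega,v):=-(-1)^{\sigma_j^v(W_j)} .
\end{align}
These functions have polynomial-size circuits that do not depend on $v_1,\ldots,v_r$. By \eqref{cell}, we have $W_j=G_ja_j+f_j$ for some $a_j$, where $f_j=\eta_j+(e_i')_{\lambda j}$ and $|\eta_j|\le\gamma w$.

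Assume that the alarm is raised. Then, $\bE_j|f_j|/w\le\hat p_{i\lambda}+\gamma\le1/2-\gamma$, and
\begin{align}
\bE_j\bE_v(-1)^{\sigma_j^v(W_j)}
\stackrel{(a)}{\ge}\frac12\bE_j\Big(1-\frac{2|f_j|}{w}\Big)^t-\theta
\stackrel{(b)}{\ge}\frac12(2\gamma)^t-\theta
\stackrel{(c)}{\ge}3\theta .
\end{align}
Here, $(a)$ uses $\sigma_j^v(G_j)=0$ and \eqref{pool}, $(b)$ uses the convexity of an even power, and $(c)$ uses the choice of $t$ and $\theta$. On the other hand, the score $\bE_j(-1)^{\sigma_j^{v_j}(W_j)}$ is less than $\theta$. Hence, \eqref{dev} holds with $u=(v_1,\ldots,v_r)$, $J=r$, and $\vartheta=\theta$. By \eqref{par}, Lemma \ref{Lalarm} replaces this alarm by zero.

After all $\lambda$ are treated, the checks of row $i$ have disappeared. The matrices $G_{i\lambda j}$ are independent and uniform, and they occur only in the sampler $S_i$.

\noindent{\bf Step 3}: Replacement of the mask.

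\noindent We regard the circuit as $\Gamma^{O_i}$, and compare the samplers $S_i$ and $U$. The circuit $\Gamma$ is independent of the matrices $G_{i\lambda j}$ and of $K_i$. For a fixed tag, we replace the $\ell r$ cells \eqref{cell} by uniform words one at a time. Omitting the truncation of $\eta$ costs $e^{-\Omega(w)}$ per cell. Each replacement is then an instance of (A3), whose reduction has polynomial size. Thus, given $(\Gamma,S_i,U)$, the total advantage is at most
\begin{align}
\ell r\big(2^{-g^\beta}+e^{-\Omega(w)}\big)\le2^{-2\ell},
\end{align}
because $g^\beta=\Theta(\log^{2\beta}n)$ and \eqref{ell} holds. By Lemma \ref{Lswitch}, we can replace $O_i$ by $U_i$. Row $i$ of the encoder is now $T_{u_i}(U_i(s)+\hat X_i)$ with $s=H(X)$, and this is the only place where $K_i$ is used.

\noindent{\bf Step 4}: Removal of the payload and the shift from the encoder.

\noindent For $x=1,\ldots,N$ in turn, we delete the bit $X_{i,x}$ from $\hat X_i$ in this expression. The tag is still computed from the whole array $X$. Let $\mathbf{1}_x$ be the row whose only nonzero position is $\nu_i(x)$. One deletion consists of four changes.
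\begin{description}
\item[(1)] We replace $H$ by $H_{(i,x)}$, using Lemma \ref{Lhash}.
\item[(2)] We replace the summand $X_{i,x}\mathbf{1}_x$ by $\Ext(s)\mathbf{1}_x$. This does not change the function of the circuit, so that (A1) applies.
\item[(3)] We apply Lemma \ref{Lswitch} to the samplers $U(s;\rho)+\Ext(s)\mathbf{1}_x$ and $U(s;\rho)$. For every fixed $s$ and $\Ext$, both outputs are exactly uniform. This deletes the summand, and $\Ext$ disappears with it.
\item[(4)] We return from $H_{(i,x)}$ to $H$, using Lemma \ref{Lhash} again.
\end{description}
After $N$ deletions, row $i$ is $T_{u_i}U_i(s)$. We apply Lemma \ref{Lswitch} once more, to the samplers $T_{u_i}U$ and $U$, whose outputs are also exactly uniform. Row $i$ becomes $U_i(s)$.

\noindent{\bf Step 5}: Removal of the alarms (T1) and (T2) of row $i$.

\noindent The shift $u_i$ now occurs only in these alarms. We fix all the other keys, including the shifts of the other rows. We combine these alarms into one circuit $A(u_i,\omega)$, where $\omega$ consists of $(m,e)$ and the name of the alarm. For $b\in[M]$ and $v\in\bF_2^{\log d}$, we define
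\begin{align}
\varphi_b(\omega,v):=
\begin{cases}
\bE_{x:\,b_i(x)=b}\big[(e_i(b,z_i(x)+v)-p_i(b))D_{i'}(x)\big]&\hbox{ for (T1) with rows } i,i',\\
e_i(b,z_\lambda+v)-p_i(b)&\hbox{ for (T2) with }(i,\lambda).
\end{cases}
\end{align}
These functions do not depend on $u_i$, take values in $[-1,1]$, and have mean zero over $v$. The average $\bE_b\varphi_b(\omega,u_{i,b})$ equals $\bE_xD_i(x)D_{i'}(x)$ in the first case and $\hat p_{i\lambda}-p_i$ in the second case. Since $\gamma\ge1/B$, the condition \eqref{dev} holds with $J=M$, the alphabet size $d$, and $\vartheta=1/B$. By \eqref{par}, Lemma \ref{Lalarm} replaces these alarms by zero. The resulting circuit is $P_i$.
\done

\subsection{Proof of Lemma \ref{Lalarm}}\label{S6F}
As in \cite{IJLSZ}, we write the secret as a uniform offset plus the encoding of a short string. An input that raises the alarm reveals this string by list decoding. Hence, the circuit needs only a means of recognizing the string, and (A2) allows us to disable the recognition.

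\noindent{\bf Step 1}: Representation of the secret.

\noindent The correlation of two binary words is the fraction of agreements minus the fraction of disagreements. We use the following property of the concatenation of a Reed--Solomon code with the Hadamard code \cite{STV}. For every $\delta\in(0,1)$, there is a binary linear code of dimension $\kappa$ and length $J_0\le(\kappa/\delta)^{O(1)}$ for which encoding, and listing all codewords with correlation at least $\delta$ to a given word, take deterministic time $(\kappa/\delta)^{O(1)}$.

We put $\delta:=\vartheta/(2Q)$ and choose $C_0$ so that $J\ge J_0/\delta$. We repeat each codeword $\lfloor J/J_0\rfloor$ times and append zeros, which gives an $\bF_2$-linear map $\mathcal{C}:\bF_{2^\kappa}\to\bF_2^J$. If a codeword of $\mathcal{C}$ has correlation at least $2\delta$ with a word, one of its copies has correlation at least $\delta$ with the corresponding part. Thus, the messages of all such codewords can be listed in polynomial time.

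Since $a=O(\log n)$, we can choose $\zeta_1,\ldots,\zeta_a\in\bF_{2^\kappa}$ that are linearly independent over $\bF_2$. For $\mu\in\bF_2^a$, we put $\zeta_\mu:=\sum_{l}\mu_l\zeta_l$. We sample a fresh group from (A2), and identify the integers $0,\ldots,q-1$ with elements of $\bF_{2^\kappa}$ by their binary expansions. For a uniform offset $o\in(\bF_2^a)^J$, we define
\begin{align}
u(x)_j:=o_j+\big(\mathcal{C}(\zeta_1x)_j,\ldots,\mathcal{C}(\zeta_ax)_j\big).
\end{align}
We choose $x$ uniformly from $\{0,\ldots,q-1\}$ and put $u:=u(x)$. Then, $u$ is uniform, and linearity gives
\begin{align}
\mu\cdot u_j=\mu\cdot o_j+\mathcal{C}(\zeta_\mu x)_j .\label{lin}
\end{align}

\noindent{\bf Step 2}: Recovery of $x$ from an alarm.

\noindent Assume that $A(u,\omega)=1$. We expand $\varphi_j(\omega,v)=\sum_\mu\hat\varphi_j(\mu)(-1)^{\mu\cdot v}$, where $|\hat\varphi_j(\mu)|\le1$. The coefficient $\hat\varphi_j(0)$ is the mean over $v$. By \eqref{dev} and \eqref{lin}, some $\mu\ne0$ satisfies
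\begin{align}
\bE_j\,\psi_j(-1)^{\mathcal{C}(\zeta_\mu x)_j}\ge\vartheta/Q=2\delta,
\qquad \psi_j:=\hat\varphi_j(\mu)(-1)^{\mu\cdot o_j}.
\end{align}
For $\tau$ uniform in $[-1,1]$, we have $\psi_j=\bE_\tau\operatorname{sgn}(\psi_j-\tau)$. Hence, one of the at most $J+1$ words obtained by thresholding $(\psi_j)_j$ has correlation at least $2\delta$ with $\mathcal{C}(\zeta_\mu x)$.

We try every $\mu\neq0$ and every such word, list decode it, and divide the results by $\zeta_\mu\neq0$. This polynomial-time procedure uses $\omega$, $o$, and the circuits $\varphi_j$, but not $x$. Its output contains $x$ whenever $A(u,\omega)=1$.

\noindent{\bf Step 3}: Disabling the alarm.

\noindent Let $\sh$ be a uniform group element, and put $(\mathsf{y}_1,\mathsf{y}_2):=(\sg^x,\sh^x)$. On input $\omega$, the circuit $A'$ computes the list of Step 2. If the list contains an integer $x'<q$ with $(\sg^{x'},\sh^{x'})=(\mathsf{y}_1,\mathsf{y}_2)$, it outputs $A(u(x'),\omega)$. Otherwise, it outputs $0$.

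Only $x'=x$ can pass this test, and $x$ is listed whenever $A(u,\omega)=1$. Thus, $A'$ computes the same function as $A(u,\cdot)$, and (A1) gives $\ob{\Gamma^{A(u,\cdot)}}\approx\ob{\Gamma^{A'}}$.

The circuit $\Gamma^{A'}$ depends on $x$ only through $(\mathsf{y}_1,\mathsf{y}_2)$. Since $2^{\kappa^\alpha}$ is superpolynomial, (A2) allows us to replace $\mathsf{y}_2$ by an independent uniform element. Then, with probability $1-1/q$, no $x'$ passes the test, and $A'$ is identically zero. A second application of (A1) completes the proof.
\done

\subsection{Proof of Lemma \ref{Lpool}}\label{S6G}
We choose $G$ uniformly, and draw the checks $\sigma^v$ independently and uniformly from $\Omega(G):=\{\sigma\in[w]^t\mid\sigma(G)=0\}$. This set is nonempty because it contains the trivial checks. The approximation of an average over short dual vectors by a polynomial sample is analogous to that in \cite{AR}.

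\noindent{\bf Step 1}: Average over all checks.

\noindent For $f\in\bF_2^w$ and $a\in\bF_2^g$, we put $\hat f(a):=1-2|f+Ga|/w$. Expanding the $t$-th power and summing over $a$, we have
\begin{align}
\sum_{a}\hat f(a)^t=w^{-t}\sum_{\sigma\in[w]^t}(-1)^{\sigma(f)}\sum_a(-1)^{\sigma(G)a}
=2^gw^{-t}\sum_{\sigma\in\Omega(G)}(-1)^{\sigma(f)}.\label{four}
\end{align}
Every term on the left is nonnegative because $t$ is even. Taking $f=0$, we find that $R(G):=2^gw^{-t}|\Omega(G)|\ge1$. For general $f$, keeping only the term $a=0$ gives
\begin{align}
\bE_{\sigma\in\Omega(G)}(-1)^{\sigma(f)}\ge\frac{(1-2|f|/w)^t}{R(G)} .\label{mean}
\end{align}
A nontrivial check belongs to $\Omega(G)$ with probability $2^{-g}$, and there are at most $(tw)^{t/2}$ trivial checks. Hence,
\begin{align}
\bE R(G)\le1+\delta_0,\qquad \delta_0:=2^g(t/w)^{t/2}\le w^{-t/8},
\end{align}
where the last inequality uses $t\le\sqrt w$. The number $\delta_0$ is negligible. Markov's inequality for the nonnegative variable $R(G)-1$ gives $\Pr[R(G)>2]\le\delta_0$.

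\noindent{\bf Step 2}: Proof of (ii).

\noindent For fixed $G$ and $f$, Hoeffding's inequality shows that the left side of \eqref{pool} falls more than $\theta$ below the left side of \eqref{mean} with probability at most $e^{-Q\theta^2/2}\le e^{-2w}$. Therefore, \eqref{pool} holds for all $f$ except with probability $\delta_0+2^we^{-2w}$.

\noindent{\bf Step 3}: Proof of (i).

\noindent Consider a pair $(G,\sigma)$ in which $\sigma\in\Omega(G)$ is nontrivial. In our experiment, its probability is
\begin{align}
\frac{2^{-wg}}{|\Omega(G)|}=\frac{2^{-(w-1)g}w^{-t}}{R(G)}\le2^{-(w-1)g}w^{-t},
\end{align}
and the right side is its probability as a planted pair. Thus, the statistical distance is at most the probability that our experiment yields a trivial check. Since $|\Omega(G)|\ge2^{-g}w^t$, this probability is at most $\delta_0$.
\done

\section{Conclusion}
We have determined the capacity of binary seeded codes against polynomial-time channels for every list size $L$ and every error fraction $p\neq\tau_L$, under (A1)--(A3). In particular, a public seed suffices for efficient unique decoding at the Shannon capacity for all $p<1/4$, even when the channel chooses the message adaptively and is more powerful than the decoder. The proof does not need an efficient worst-case list decoder at this rate. It uses instead the fact that each row is dispensable for decoding.

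Several questions remain. Our seed is generated with private coins, in contrast to the public-coin setup of \cite{GHY}. We do not know whether a uniformly random seed can achieve the same rate, or whether obfuscation can be avoided. Also, our tags have only polylogarithmic length, because the hybrid argument over all tags must be paid for by LPN in dimension $\Theta(\log^2n)$. This is the origin of the condition \eqref{ab}, and it limits the reliability of our code to a quasi-polynomial level. A code that withstands channels of subexponential size would need a different way of sending the tag.

\appendices
\section{Proof of Lemma \ref{Lbase}}\label{Ap1}
We put $\epsilon_1:=\epsilon/4$, and choose $\gamma_1>0$ with $p+\gamma_1<1/2$ and $h(p+\gamma_1)\le h(p)+\epsilon_1$. We concatenate the following two codes.

The inner code is given by \cite{GHSZ}. There is a constant $L_1$ such that, for every large $n_1$, one can construct in time $2^{O(n_1)}$ a binary code of length $n_1$ and rate at least $R_1:=1-h(p)-2\epsilon_1$ with at most $L_1$ codewords in every ball of radius $(p+\gamma_1)n_1$.

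The outer code is a folded Reed--Solomon code \cite{GR08,GW}. There is a constant $f$, depending on $\epsilon_1$ and $L_1$, with the following property. For every large $N_1$ with $fN_1<2^a$, there is an explicit code of length $N_1$ and rate at least $1-\epsilon_1$ over the alphabet $\bF_{2^a}^f$. Given $N_1$ sets of at most $L_1$ symbols, one can find in deterministic time $2^{O(a)}$ all codewords whose symbols lie in the respective sets at a fraction at least $1-\epsilon_1/2$ of the positions.

We take $a:=2\lceil\log N\rceil$. Let $n_1$ be the least multiple of $B$ with $R_1n_1\ge fa$, and put $N_1:=\lfloor BN/n_1\rfloor$. Each inner codeword is written in $n_1/B$ consecutive columns, and the remaining $O(\log N)$ columns are zero. The rate is at least $(1-\epsilon_1)R_1-o(1)\ge1-h(p)-\epsilon$.

The decoder lists the inner codewords within distance $(p+\gamma_1)n_1$ of each block by exhaustive search, and then applies the outer algorithm. Since $n_1=O(\log N)$, it runs in polynomial time. If the correct symbol is missing for a block, the average of $(\Delta(x)-p)_+$ over the columns of this block exceeds $\gamma_1$. The blocks cover at least half of the columns. Hence, under \eqref{even}, the fraction of such blocks is at most $2\xi/\gamma_1$. The choice $\xi:=\gamma_1\epsilon_1/4$, which does not depend on $B$, completes the proof.
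\done

\section{Proof of Lemma \ref{Lhash}}\label{Ap2}
We sample a group from (A2) and independent uniform elements $\sg_j,\sh_j$ for $j\in\mathcal{I}$. We define
\begin{align}
H(X):=\Big(\prod_j\sg_j^{X_j},\ \prod_j\sh_j^{X_j}\Big).
\end{align}
For $H_\iota$, we choose a uniform exponent $a$, and put $\sh_j:=\sg_j^a$ for $j\ne\iota$ and $\sh_\iota:=\sg_\iota^a\sg$. By (A2) and a hybrid argument over $j$, the pairs $(\sg_j,\sg_j^a)$ are jointly indistinguishable from uniform pairs. Multiplication of one entry by $\sg$ preserves the uniform distribution, so that $H_\iota\approx H$. The value $(\mathsf{s}_1,\mathsf{s}_2)=H_\iota(X)$ satisfies $\mathsf{s}_2=\mathsf{s}_1^a\sg^{X_\iota}$. Thus, $\Ext$ outputs $0$ when $\mathsf{s}_2=\mathsf{s}_1^a$ and outputs $1$ otherwise. This proves (i).

For (ii), we fix $\iota$ and consider the event that a given circuit outputs a collision whose two inputs differ at $\iota$. This event is impossible for $H_\iota$, and hence has negligible probability for $H$. Summing over $\iota$ gives the claim.
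\done

\section{Proof of Lemma \ref{Lswitch}}\label{Ap3}
We identify the tags with the integers $0,\ldots,2^\ell-1$. For $0\le s^*\le2^\ell$, the hybrid $s^*$ answers an oracle query $s$ by $S'(s;F_K(s))$ when $s<s^*$, and by $S(s;F_K(s))$ otherwise. The first and the last hybrids compute the two functions in the lemma.

We pass from the hybrid $s^*$ to the hybrid $s^*+1$ as follows. We puncture $K$ at $s^*$ and store the answer $S(s^*;F_K(s^*))$ in the circuit, which preserves its function. We replace $F_K(s^*)$ by uniform coins $\rho$. We replace the stored answer $S(s^*;\rho)$ by $S'(s^*;\rho)$, using the assumption of the lemma. Finally, we undo the first two changes. The total advantage, including two applications of (A1) at the ends, is at most
\begin{align}
2^\ell\big(2^{-2\ell}+4\cdot2^{-\log^2n}\big)+2\cdot 2^{-\log^2 n},
\end{align}
which is negligible by \eqref{ell}.
\done

\end{document}
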